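\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bp}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

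\begin{document}

\title[The first fractional Hadamard powers preserving positivity]
{On the first fractional Hadamard powers preserving positivity of complex matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of FitzGerald and Horn, a non-integer entrywise power preserves
positivity on $n\times n$ matrices with positive entries precisely when its
exponent exceeds $n-2$. Zhan conjectured in 2001 that their results extend to
complex matrices. For the characters
$re^{\ii\theta}\mapsto r^\alpha e^{\ii\beta\theta}$, $\beta\in\Z$, Guillot,
Khare, and Rajaratnam showed that non-polynomial preservers exist from the
exponent $|\beta|+2n-6$ on, when $n\geq4$. We determine where they first
appear. For every $n\geq3$ and $\beta\in\Z$, a non-polynomial character that is
sufficiently close to a polynomial one preserves positivity on all complex
$n\times n$ matrices if and only if
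$\alpha>\max\{n-2,\ |\beta|+2\lfloor(n-3)/2\rfloor\}$, and no non-polynomial
character below this number does so. Hence this number is the infimum of the
non-polynomial preserving exponents whenever $|\beta|\geq2$ or
$n\equiv\beta\pmod2$. We also show, for all $n$ and $\beta$, that every
exponent above this number preserves positivity in a neighborhood of the matrix
of ones. Whether every such exponent preserves positivity on the whole cone is
not settled here.
\end{abstract}
\maketitle

\section{Introduction}

A function $f$ acts entrywise on a matrix $A=(a_{st})$ by
$f[A]:=(f(a_{st}))$. A basic problem of matrix analysis asks which $f$ send
positive semidefinite matrices to positive semidefinite matrices. For complex
matrices of all sizes, Herz \cite{Herz} showed that the preservers are the
series in the monomials $z^P\overline z^{\,Q}$ with nonnegative coefficients,
that is, the functions supplied by the Schur product theorem. In a fixed
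dimension $n$ there are more. The model result is due to FitzGerald and Horn
\cite{FH}: on matrices with positive entries, non-integer powers begin to
preserve positivity at the exponent $n-2$. The analogous question for real
entries of either sign has been answered \cite{BE,Hiai,GKRreal}, and Bouthat and
Guillot \cite{BG} have recently characterized all preservers in fixed dimension
on positive intervals.

Much less is known for complex entries, even for powers. The natural power
functions are then the characters
\[
\Psi_{\alpha,\beta}(re^{\ii\theta}):=r^\alpha e^{\ii\beta\theta},\qquad
\Psi_{\alpha,\beta}(0):=0\qquad(\alpha>0,\ \beta\in\Z).
\]
X.~Zhan conjectured that the results of FitzGerald and Horn extend to
$\Psi_{\alpha,1}$ (see \cite[Acknowledgments]{Hiai}). Guillot, Khare, and
Rajaratnam \cite{GKR} posed the problem for all $\beta$ and solved it for
$n=3$. For larger $n$ their argument spends two units of the exponent on each
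additional row, and it yields non-polynomial preservers only for
$\alpha\geq|\beta|+2n-6$. This leaves open whether any non-polynomial character
near the conjectured threshold preserves positivity.

Our first main result shows that such characters exist in every dimension, and
says exactly where. Near the polynomial characters, positivity is preserved on
all complex $n\times n$ matrices if and only if $\alpha$ exceeds
\[
\gamma_n(\beta):=\max\Bigl\{n-2,\
|\beta|+2\Bigl\lfloor\frac{n-3}2\Bigr\rfloor\Bigr\}.
\]
For instance, $|z|^\alpha$ for even $n$, and Zhan's function
$|z|^\alpha e^{\ii\theta}$ for odd $n$, preserve positivity on an interval of
exponents whose left endpoint is $n-2$. Our second main result places no
restriction on the fractional part of $\alpha$. It shows that
$\gamma_n(\beta)$ is the exact threshold for matrices near the matrix of ones,
which is where the Taylor expansion counterexamples of \cite{FH} and
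\cite{GKR} live.

We do not prove that all $\alpha\geq\gamma_n(\beta)$ preserve positivity on the
whole cone, so Zhan's conjecture in its full form is not settled here. Our
results show that a counterexample can be obtained neither by perturbing a
polynomial exponent nor, for a fixed $\alpha>\gamma_n(\beta)$, by perturbing the
matrix of ones.

Section \ref{Slit} recalls earlier work and Section \ref{Smain} states the
results. Section \ref{Sglobal} treats the whole cone, by means of a rigidity
property of exponential sums on the discrete cube and an inequality for
complete homogeneous symmetric polynomials. Section \ref{Slocal} treats the
local problem and proves the lower bound.
\medskip

\noindent\textbf{Notation:}
For $S\subset\C$, let $\bp_n(S)$ be the set of positive semidefinite
$n\times n$ matrices with entries in $S$, and write $A\geq0$ for
$A\in\bp_n(\C)$. The Schur product is $A\circ B$. The open disc with center $a$
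and radius $\eta$ is $D(a,\eta)$, the unit circle is $\T$, and
$[k]:=\{1,\dots,k\}$. We use falling factorials
$(x)_j:=x(x-1)\cdots(x-j+1)$, and set $\binom xj:=0$ for $j<0$. The elementary
and complete homogeneous symmetric polynomials of degree $t$ are $e_t$ and
$h_t$, with $h_t:=0$ for $t<0$.

\section{Literature review}\label{Slit}

We recall the two results closest to ours. A map $f[-]$ is called
\emph{monotone} if $A\geq B\geq0$ implies $f[A]\geq f[B]$.

\begin{theorem}[FitzGerald and Horn \cite{FH}]\label{TFH}
Let $n\geq2$ and $\alpha>0$. On $\bp_n([0,\infty))$, the entrywise power
$x^\alpha$ preserves positivity if and only if $\alpha\in\N\cup[n-2,\infty)$,
and is monotone if and only if $\alpha\in\N\cup[n-1,\infty)$. If $\alpha<n-2$
is not an integer, then $((1+\epsilon st)^\alpha)_{s,t=1}^n$ fails to be
positive semidefinite for all small $\epsilon>0$.
\end{theorem}

The threshold for positivity is again $n-2$ for $|x|^\alpha$ and
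$\sgn(x)|x|^\alpha$ on real matrices \cite{BE,Hiai,GKRreal}. For complex
matrices, the best published bounds that we know of are the following.

\begin{theorem}[{Guillot, Khare, and Rajaratnam \cite[Theorem C]{GKR}}]
\label{TGKR}
Let $n\geq3$, $\beta\in\Z$, and $\alpha>0$, and assume that $\alpha-|\beta|$
is not a nonnegative even integer. Then $\Psi_{\alpha,\beta}[-]$ preserves
positivity on $\bp_n(\C)$ when $\alpha\geq\max\{n-2,\ |\beta|+2n-6\}$, and
does not when
\[
\alpha<\max\{n-2,\ |\beta|+2\lfloor(\sqrt{8n+1}-5)/2\rfloor\}.
\]
\end{theorem}

Both theorems are proved by splitting off a Schur complement and integrating
along it. This device is due to FitzGerald and Horn; see also the extension
principle of Khare and Tao \cite{KT}. We use it in Proposition \ref{Preduce}
and in the proof of Theorem \ref{Tlocal}. In \cite{GKR} it is applied to
$|z|^\alpha$, and the phase is then restored by a Schur product, which costs
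the second unit of the exponent. We instead iterate it and keep all terms of
each derivative together.

\section{Preliminaries and main results}\label{Smain}

\subsection{Polynomial exponents and the threshold}

\begin{definition}
For $n\geq3$ and $\beta\in\Z$, set
\begin{align*}
\cS_\beta&:=\{|\beta|,\ |\beta|+2,\ |\beta|+4,\dots\},\\
\cH_n(\beta)&:=\{\alpha>0:\Psi_{\alpha,\beta}[A]\geq0
\text{ for all }A\in\bp_n(\C)\}.
\end{align*}
\end{definition}

Since $\Psi_{\alpha,-\beta}=\overline{\Psi_{\alpha,\beta}}$, we assume
$\beta\geq0$ in all proofs. We also fix the notation
\[
p:=\frac{\alpha+\beta}2,\qquad q:=\frac{\alpha-\beta}2,\qquad
\kappa:=\Bigl\lfloor\frac{n-1}2\Bigr\rfloor .
\]
Thus $n\in\{2\kappa+1,2\kappa+2\}$, and
$\Psi_{\alpha,\beta}(z)=z^p\overline z^{\,q}$ locally on $\C\setminus\{0\}$,
with conjugate branches of the logarithm in the two factors. We have
$\alpha\in\cS_\beta$ exactly when $q$ is a nonnegative integer. In that case
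$\Psi_{\alpha,\beta}$ is a polynomial in $z,\overline z$ and preserves
positivity in all dimensions. Finally,
\begin{equation}\label{Ethreshold}
\alpha>\gamma_n(\beta)\quad\iff\quad p+q>n-2\ \text{ and }\ q>\kappa-1 .
\end{equation}

\subsection{Main results}

The first result concerns the whole cone $\bp_n(\C)$.

\begin{utheorem}\label{Tglobal}
For every $n\geq3$ there is $\delta_n>0$ with the following property. If
$\beta\in\Z$, $\alpha>0$, and $0<\dist(\alpha,\cS_\beta)\leq\delta_n$, then
$\Psi_{\alpha,\beta}[-]$ preserves positivity on $\bp_n(\C)$ if and only if
$\alpha>\gamma_n(\beta)$.
\end{utheorem}

The second shows that the same number governs all exponents near the matrix of
ones.

\begin{utheorem}\label{Tlocal}
Let $n\geq3$, $\beta\in\Z$, and $\alpha>0$.
\begin{enumerate}
\item If $\alpha>\gamma_n(\beta)$, then $\Psi_{\alpha,\beta}[-]$ preserves
positivity on $\bp_n(D(1,\eta))$ for some $\eta>0$.
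\item If $\alpha<\gamma_n(\beta)$ and $\alpha\notin\cS_\beta$, then for every
$\eta>0$ there is $A\in\bp_n(D(1,\eta))$ of rank two such that
$\Psi_{\alpha,\beta}[A]$ is not positive semidefinite.
\end{enumerate}
\end{utheorem}

The constants $\delta_n$ and $\eta$ come from compactness arguments and are not
explicit. If $|\beta|\geq2$ or $n\equiv\beta\pmod2$, then
$\gamma_n(\beta)\in\cS_\beta$. Otherwise $\gamma_n(\beta)=n-2$ and
$n-1\in\cS_\beta$. The two theorems therefore give:

\begin{corollary}\label{Conset}
Let $n\geq3$ and $\beta\in\Z$. If $|\beta|\geq2$ or $n\equiv\beta\pmod2$, then
$\cH_n(\beta)$ contains $[\gamma_n(\beta),\gamma_n(\beta)+\delta_n]$, and
\[
\inf\bigl(\cH_n(\beta)\setminus\cS_\beta\bigr)=\gamma_n(\beta).
\]
In the remaining cases this infimum lies in $[n-2,n-1)$.
\end{corollary}

For $|z|^\alpha$ and for Zhan's function, our proof shows that in each dimension
one of the two thresholds in Theorem \ref{TFH} is attained by complex matrices.

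\begin{corollary}\label{Czhan}
Let $n\geq3$ and $\beta\in\{0,1\}$. There is $\delta>0$ such that, on
$\bp_n(\C)$, the map $\Psi_{\alpha,\beta}[-]$
\begin{enumerate}
\item preserves positivity for all $\alpha\in[n-2,n-2+\delta]$, if
$n\equiv\beta\pmod2$;
\item is monotone for all $\alpha\in[n-1,n-1+\delta]$, if
$n\not\equiv\beta\pmod2$.
\end{enumerate}
\end{corollary}

\begin{remark}
It is shown in \cite[Section 5]{GKR} that $\alpha\in\cH_n(\beta)$ if and only if
the map $(H_{st})_{s,t=1}^n\mapsto
(\Psi_{\alpha,\beta}(\operatorname{tr}H_{st}))_{s,t=1}^n$ preserves positivity
on block matrices, and if and only if
$(H_{st})\mapsto(\Psi_{\alpha,\beta}(H_{st}))$ does so on block matrices with
commuting diagonalizable blocks. Theorem \ref{Tglobal} and Corollary
\ref{Conset} thus apply to both maps, for every block size.
\end{remark}

\section{Powers preserving positivity: the global case}\label{Sglobal}

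We first reduce the problem to finitely many Hermitian forms on discrete cubes.
We then find the null vectors of these forms at a polynomial exponent, and show
that the forms increase on them as the exponent increases.

\subsection{Reduction to the discrete cube}

Let $k\geq0$ and $m\geq1$. An \emph{exponential sum with $m$ terms} is a
function on the subsets $S\subset[k]$ of the form
\begin{equation}\label{Eexpsum}
u(S)=\sum_{a=1}^m c_a\prod_{l\in S}z_{l,a},\qquad c_a\in\C,\ z_{l,a}\in\T .
\end{equation}
For any function $u$ on the subsets of $[k]$, define
\begin{equation}\label{EW}
W_k(u):=\sum_{S\subset[k]}w_k(|S|)\,|u(S)|^2,\qquad
w_k(j):=(p)_{k-j}\,(q)_j .
\end{equation}
We write $D^kf(a;b_1,\dots,b_k)$ for the $k$th real derivative of $f:\C\to\C$
at $a$ in the directions $b_1,\dots,b_k$, and $D^kf[A;B_1,\dots,B_k]$ for its
entrywise application to matrices.

\begin{proposition}\label{Preduce}
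Let $n\geq3$, $\alpha>n-2$, and $f:=\Psi_{\alpha,\beta}$. Suppose that for each
$0\leq k\leq n-2$ we have $W_k(u)\geq0$ for all exponential sums $u$ with $n-k$
terms. Then
\begin{equation}\label{EDk}
D^kf[A;B_1,\dots,B_k]\geq0\qquad
(0\leq k\leq n-2,\quad A,B_1,\dots,B_k\in\bp_{n-k}(\C)).
\end{equation}
In particular, $f[-]$ preserves positivity on $\bp_n(\C)$ and is monotone on
$\bp_{n-1}(\C)$.
\end{proposition}

\begin{proof}
The function $f$ is smooth away from $0$ and positively homogeneous of degree
$\alpha>n-2$, so it is of class $C^{n-2}$ on $\C$. For $a\neq0$,
\[
D^kf(a;b_1,\dots,b_k)=f(a)\sum_{S\subset[k]}w_k(|S|)
\prod_{l\notin S}\frac{b_l}{a}\prod_{l\in S}\frac{\overline{b_l}}{\overline a}.
\]
Put $m:=n-k$. We first prove \eqref{EDk} for $A=vv^*$. By multilinearity we may
take $B_l=b_lb_l^*$, and by continuity we may assume that the vectors $v,b_l$
have no zero coordinate. Let $\xi_{l,a}:=b_{l,a}/v_a$. Since
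$f(v_a\overline{v_b})=f(v_a)\overline{f(v_b)}$, we have for $y\in\C^m$
\[
\sum_{a,b=1}^m y_a\overline{y_b}\,D^kf[A;B_1,\dots,B_k]_{ab}=W_k(u)\geq0,
\]
where $u$ is given by \eqref{Eexpsum} with $c_a=y_af(v_a)\prod_l\xi_{l,a}$ and
$z_{l,a}=\overline{\xi_{l,a}}/\xi_{l,a}$.

For general $A\in\bp_m(\C)$, let $v$ be the last column of $A$ divided by
$\sqrt{a_{mm}}$, or $v:=0$ if $a_{mm}=0$. Then $B:=A-vv^*$ is positive
semidefinite and its last row and column vanish. It remains to show that
\[
M:=D^kf[A;B_1,\dots,B_k]-D^kf[vv^*;B_1,\dots,B_k]\geq0,
\]
and we use induction on $m$. If $m=2$, only the $(1,1)$ entry of $M$ can be
nonzero. This entry is nonnegative, because for nonnegative arguments
$D^kf(a;b_1,\dots,b_k)=(\alpha)_k\,a^{\alpha-k}b_1\cdots b_k$ is nondecreasing
in $a$. If $m\geq3$, then $k+1\leq n-2$ and
\[
M=\int_0^1D^{k+1}f[vv^*+tB;B_1,\dots,B_k,B]\,dt .
\]
The last row and column of the integrand vanish, and its leading block of order
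$m-1$ is positive semidefinite by induction. This proves \eqref{EDk}. The last
assertion follows from the case $k=0$ and, by integration, the case $k=1$.
\end{proof}

\subsection{Exponential sums vanishing on consecutive layers}

Let $2\leq m\leq k$. The $j$th \emph{layer} consists of the $j$-element subsets
of $[k]$, for $0\leq j\leq k$. The function \eqref{Eexpsum} satisfies
\begin{equation}\label{Erel}
\sum_{J\subset[m]}u(S\cup\iota(J))\prod_{a\in[m]\setminus J}(-z_{\iota(a),a})=0
\end{equation}
for every injection $\iota:[m]\to[k]$ and every $S\subset[k]$ disjoint from
$\iota([m])$. Indeed, the $b$th term of \eqref{Eexpsum} contributes a multiple
of $\prod_a(z_{\iota(a),b}-z_{\iota(a),a})=0$.

Let $\cU_{k,m}$ be the set of all functions $u$ with $\sum_S|u(S)|^2=1$ that
satisfy all the relations \eqref{Erel} for some $(z_{l,a})\in\T^{k\times m}$.
This set is compact, being the projection of a compact set of pairs $(u,z)$.
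It contains every normalized exponential sum with $m$ terms.

\begin{lemma}\label{Lrigid}
Let $2\leq m\leq k$ and $u\in\cU_{k,m}$.
\begin{enumerate}
\item The function $u$ does not vanish on $m$ consecutive layers.
\item Suppose that $u$ vanishes on the layers $r+1,\dots,r+m-1$, where
$0\leq r\leq k-m$. Then there are $\lambda>0$ and $\zeta\in\T^m$ such that, for
all $t\geq0$,
\[
|u(S)|=\lambda\,|h_t(\zeta)|\qquad\text{whenever }|S|=r-t\text{ or }|S|=r+m+t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each relation \eqref{Erel} involves $m+1$ consecutive layers. It contains
exactly one set from the lowest of them and one from the highest, both with
unimodular coefficients, and either of these two sets can be prescribed. Hence
the values of $u$ on $m$ consecutive layers determine its values on the
adjacent layers, linearly. If they vanished, we would get $u=0$.

(2) For $|S|=r$, the relation \eqref{Erel} becomes
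\begin{equation}\label{Etwo}
u(S\cup\iota([m]))=-u(S)\prod_{a=1}^m(-z_{\iota(a),a}).
\end{equation}
The inclusion graph between the layers $r$ and $r+m$ is connected. Thus $|u|$
takes a constant value $\lambda$ on these two layers, and $\lambda>0$ by (1).
Consequently the product in \eqref{Etwo} depends only on the image of $\iota$.
Exchanging two values of $\iota$ gives $z_{l,a}z_{l',b}=z_{l',a}z_{l,b}$ for
all $l\neq l'$ and $a\neq b$. Hence $z_{l,a}=\omega_l\zeta_a$ with
$\omega_l,\zeta_a\in\T$.

Replace $u(S)$ by $u(S)\prod_{l\in S}\overline{\omega_l}$. This does not change
$|u|$, and the new function satisfies \eqref{Erel} with $z_{l,a}=\zeta_a$. By
\eqref{Etwo} and connectedness, it is constant on each of the layers $r$ and
$r+m$. Proceeding outward as in (1), it takes a constant value $u_j$ on each
layer $j$, and
\[
\sum_{s=0}^m(-1)^se_s(\zeta)\,u_{j+m-s}=0\qquad(0\leq j\leq k-m).
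\]
Since $\sum_s(-1)^se_sh_{t-s}=0$ for $t\geq1$, we obtain
$u_{r+m+t}=u_{r+m}h_t(\zeta)$. Reading the recurrence backwards, with
$e_{m-s}(\zeta)=e_m(\zeta)\overline{e_s(\zeta)}$, gives
$u_{r-t}=u_r\overline{h_t(\zeta)}$.
\end{proof}

\subsection{An inequality for complete homogeneous symmetric polynomials}

The weights $w_k(j)$ will alternate in sign on the layers where the functions
of Lemma \ref{Lrigid}(2) are supported. The next two results control the
resulting sums. For $z\in\C^m$ near $0$, set
\[
\Theta_m(z):=\sum_{t\geq0}(-1)^t\frac{|h_t(z)|^2}{\binom{m-1+t}t},\qquad
d_{ab}(z):=\frac{|z_a-z_b|^2}{(1+|z_a|^2)(1+|z_b|^2)} .
\]

\begin{lemma}\label{Lchordal}
For each $m\geq1$ there is a power series $\cF_m$ in $\binom m2$ variables,
convergent near $0$, with nonnegative coefficients and constant term $1$, such
that for all $z$ near $0$,
\begin{equation}\label{Echordal}
\Theta_m(z)\prod_{a=1}^m(1+|z_a|^2)=\cF_m\bigl((d_{ab}(z))_{a<b}\bigr).
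\end{equation}
\end{lemma}

\begin{proof}
We use induction on $m$, starting from $\cF_1=1$. Let $m\geq2$, and put
\[
g_a:=1+z_a\overline{z_m},\qquad z_a':=(z_a-z_m)/g_a,\qquad G:=g_1\cdots g_m .
\]
We claim that the numbers $d_{ab}$ and the left side of \eqref{Echordal} are
unchanged when $z$ is replaced by $z'$. The first assertion follows from the
identities
\begin{equation}\label{Emobius}
1+z_a'\overline{z_b'}=\frac{g_m(1+z_a\overline{z_b})}{g_a\overline{g_b}},
\qquad z_a'-z_b'=\frac{g_m(z_a-z_b)}{g_ag_b}.
\end{equation}
For the second, we may assume by continuity that the $z_a$ are distinct. Let
$c_a:=\prod_{b\neq a}(z_a-z_b)^{-1}$, so that
$\sum_ac_az_a^j=h_{j-m+1}(z)$ for $j\geq0$. Let $L(x):=x^{m-2}\log x$. Since
$L^{(m-1)}(x)=(m-2)!/x$, the coefficient of $X^{m-1+t}$ in $(m-1)L(1+X)$ is
$(-1)^t/\binom{m-1+t}t$. Therefore
\begin{equation}\label{Edivided}
\Theta_m(z)=(m-1)\sum_{a,b}c_a\overline{c_b}\,L(1+z_a\overline{z_b}).
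\end{equation}
By \eqref{Emobius}, the coefficients attached to $z'$ are
$c_a'=c_a\,g_m^{1-m}g_a^{m-2}G$. Hence
$c_a'\overline{c_b'}L(1+z_a'\overline{z_b'})$ equals
\[
\frac{|G|^2}{g_m^m}\,c_a\overline{c_b}\,(1+z_a\overline{z_b})^{m-2}
\bigl[\log(1+z_a\overline{z_b})+\log g_m-\log g_a-\log\overline{g_b}\bigr].
\]
The last three logarithms contribute nothing to the sum over $a$ and $b$,
because the coefficients $c_a$ annihilate polynomials of degree at most $m-2$.
Thus $\Theta_m(z')=|G|^2g_m^{-m}\Theta_m(z)$. As
$\prod_a(1+|z_a'|^2)=|G|^{-2}g_m^m\prod_a(1+|z_a|^2)$, the claim follows.

Since $z_m'=0$, it now suffices to establish \eqref{Echordal} when $z_m=0$.
Integrating term by term gives
\[
\Theta_m(z_1,\dots,z_{m-1},0)=(m-1)\int_0^1s^{m-2}\,
\Theta_{m-1}(\sqrt s\,z_1,\dots,\sqrt s\,z_{m-1})\,ds .
\]
Put $\tau_a:=1-(1-s)d_{am}(z)=(1+s|z_a|^2)/(1+|z_a|^2)$. Then
$d_{ab}(\sqrt s\,z)=s\,d_{ab}(z)/(\tau_a\tau_b)$, so by induction the left side
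of \eqref{Echordal} equals
\[
(m-1)\int_0^1\frac{s^{m-2}}{\tau_1\cdots\tau_{m-1}}\,
\cF_{m-1}\Bigl(\Bigl(\frac{s\,d_{ab}}{\tau_a\tau_b}\Bigr)_{a<b<m}\Bigr)\,ds .
\]
Expanding each $1/\tau_a$ as a geometric series in $(1-s)d_{am}$ shows that
this is a power series in the $d_{ab}$ with the required properties.
\end{proof}

\begin{proposition}\label{Psym}
Let $m\geq1$ and $\zeta\in\T^m$, and define
\[
b_t:=\frac{|h_t(\zeta)|^2}{\binom{m-1+t}t},\qquad
T_r:=\sum_{t=0}^r(-1)^t\binom{m+2r}{r-t}b_t .
\]
Then $T_r>0$ for all $r\geq0$, and $T_{r+1}>2T_r$ for all $r\geq1$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Lchordal} to $z=\sqrt\rho\,\zeta$ with $\rho>0$ small. Since
$d_{ab}(z)=|\zeta_a-\zeta_b|^2\rho/(1+\rho)^2$, there are numbers $F_j\geq0$
with $F_0=1$ such that
\[
(1+\rho)^m\sum_{t\geq0}(-\rho)^tb_t
=\sum_{j\geq0}F_j\frac{\rho^j}{(1+\rho)^{2j}} .
\]
Multiply by $(1+\rho)^{2r}$ and compare the coefficients of $\rho^r$. This
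gives
\[
T_r=\sum_{j=0}^rF_j\binom{2r-2j}{r-j}.
\]
Both assertions follow, since $\binom{2i+2}{i+1}\geq2\binom{2i}i$, with strict
inequality for $i\geq1$.
\end{proof}

\subsection{Perturbing a polynomial exponent}

We can now verify the hypothesis of Proposition \ref{Preduce} near the smallest
relevant polynomial exponents.

\begin{proposition}\label{Pperturb}
Let $n\geq3$, let $P\geq Q\geq0$ be integers, and let
$(p,q)=(P+\epsilon,Q+\epsilon)$. The hypotheses of Proposition \ref{Preduce}
hold in each of the following cases:
\begin{enumerate}
\item $P+Q=n-1$, $P-Q\leq1$, and $|\epsilon|$ is sufficiently small;
\item $P+Q=n-2$, $P-Q\leq2$, and $\epsilon>0$ is sufficiently small.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $\alpha=p+q>n-2$. Fix $0\leq k\leq n-2$ and put $m:=n-k\geq2$.
\smallskip

\noindent\textbf{Proof of (1).}
If $k\leq Q$, all the weights $w_k(j)$ are positive for small $|\epsilon|$.
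Otherwise $k\geq Q+1\geq P\geq m$. At $\epsilon=0$ the weights are nonnegative,
and they are positive on the $m$ consecutive layers $k-P,\dots,Q$. By Lemma
\ref{Lrigid}(1), $W_k$ is then strictly positive on the compact set
$\cU_{k,m}$, and this persists for small $|\epsilon|$.
\smallskip

\noindent\textbf{Proof of (2).}
Let $0<\epsilon<1$. If $k\leq Q+1$, all the weights are positive. So assume
$k\geq Q+2$, whence $k\geq P\geq m$.

Suppose first that $k=P$, so that $k=m=Q+2$. Then $w_k(j)>0$ for $j<k$, and
$w_k(k)=(q)_k<0$. By the Chu--Vandermonde identity,
\[
\sum_{j=0}^k\binom kj\frac1{w_k(j)}
=\frac{(-1)^k}{(p)_k(q)_k}\sum_{j=0}^k\binom kj(k-p-1)_j\,(k-q-1)_{k-j}
=\frac{(k-1+2\epsilon)_k}{(p)_k(q)_k}<0 .
\]
In other words, $\sum_{S\neq[k]}1/w_k(|S|)<1/|w_k(k)|$. The relation
\eqref{Erel} gives $|u([k])|\leq\sum_{S\neq[k]}|u(S)|$. By the Cauchy--Schwarz
inequality,
$|w_k(k)|\,|u([k])|^2\leq\sum_{S\neq[k]}w_k(|S|)|u(S)|^2$, that is,
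$W_k(u)\geq0$.

Now suppose that $k>P$. Put $r:=k-P-1\geq0$, and recall that
$\beta=P-Q\in\{0,1,2\}$. Then
\[
r+m=Q+1\leq k,\qquad k=m+2r+\beta .
\]
Call the layers $r+1,\dots,r+m-1$ central. On these, $w_k(j)$ has a positive
limit as $\epsilon\to0^+$. Every other layer has the form $j=r-t$ or $j=r+m+t$
with $t\geq0$. Since $(Q+\epsilon)_{Q+1+t}/\epsilon\to(-1)^tQ!\,t!$, and
similarly with $P$ in place of $Q$, we have in both cases
\begin{equation}\label{Etail}
\lim_{\epsilon\to0^+}\frac{w_k(j)}\epsilon
=\frac{(-1)^tP!\,Q!\,t!}{(m-1+t)!}
=\frac{P!\,Q!}{(m-1)!}\cdot\frac{(-1)^t}{\binom{m-1+t}t}.
\end{equation}

Suppose that there are $\epsilon_\nu\to0^+$ and $u_\nu\in\cU_{k,m}$ with
$W_k(u_\nu)<0$ at $\epsilon=\epsilon_\nu$. Passing to a subsequence,
$u_\nu\to u\in\cU_{k,m}$. Letting $\nu\to\infty$ shows that $u$ vanishes on the
central layers. Let $\lambda$ and $\zeta$ be as in Lemma \ref{Lrigid}(2). Now
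discard from $W_k(u_\nu)$ the nonnegative contribution of the central layers,
divide by $\epsilon_\nu$, and let $\nu\to\infty$. The layers $r-t$ and $r+m+t$
have $\binom k{r-t}$ and $\binom k{r+\beta-t}$ elements. So \eqref{Etail}
gives, in the notation of Proposition \ref{Psym},
\[
\Sigma:=\sum_{t\geq0}(-1)^tb_t
\left[\binom k{r-t}+\binom k{r+\beta-t}\right]\leq0 .
\]
On the other hand, Pascal's rule and $k=m+2r+\beta$ give
\[
\Sigma=\begin{cases}
2T_r&\text{if }\beta=0,\\
T_{r+1}&\text{if }\beta=1,\\
T_{r+2}-2T_{r+1}&\text{if }\beta=2 .
\end{cases}
\]
Each of these is positive by Proposition \ref{Psym}, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Tglobal}}]
Choose $\epsilon_0\in(0,1/2)$ such that Proposition \ref{Pperturb} applies to
each of its finitely many pairs $(P,Q)$ when $|\epsilon|\leq\epsilon_0$, with
$\epsilon>0$ in case (2). Set $\delta_n:=2\epsilon_0$. If
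$0<\dist(\alpha,\cS_\beta)\leq\delta_n$, then
$(p,q)=(P'+\epsilon,Q'+\epsilon)$ with integers $P'\geq Q'\geq0$ and
$0<|\epsilon|\leq\epsilon_0$. In particular $\alpha$ is not an integer, so
$\alpha\neq\gamma_n(\beta)$. If $\alpha<\gamma_n(\beta)$, positivity is not
preserved, by Theorem \ref{Tlocal}(2), which is proved independently in the
next section.

Suppose that $\alpha>\gamma_n(\beta)$. Using \eqref{Ethreshold}, we find a pair
$(P,Q)$ as in Proposition \ref{Pperturb} with $P\leq P'$ and $Q\leq Q'$. If
$\epsilon<0$, then $P'+Q'\geq n-1$ and $Q'\geq\kappa$, and we take
$(n-1-\kappa,\kappa)$, which falls under case (1). If $\epsilon>0$, then
$P'+Q'\geq n-2$ and $Q'\geq\kappa-1$. We take $(n-1-\kappa,\kappa-1)$ if
$Q'=\kappa-1$, and $(\kappa,n-2-\kappa)$ if $Q'\geq\kappa$. Both fall under
case (2). In every case,
\[
\Psi_{\alpha,\beta}(z)=z^{P'-P}\,\overline z^{\,Q'-Q}\,
\Psi_{P+Q+2\epsilon,\,P-Q}(z).
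\]
The last factor preserves positivity on $\bp_n(\C)$ by Propositions
\ref{Preduce} and \ref{Pperturb}. The Schur product theorem completes the
proof.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{Czhan}}]
Part (1) is contained in Corollary \ref{Conset}. For part (2), apply
Propositions \ref{Preduce} and \ref{Pperturb}(2) with $n+1$ in place of $n$, to
the pair with $P+Q=n-1$ and $P-Q=\beta$. The endpoint $\alpha=n-1$ follows by
continuity.
\end{proof}

\section{Powers preserving positivity near the matrix of ones}\label{Slocal}

In this section $f_{p,q}(z):=z^p\overline z^{\,q}$ on $D(1,1)$, with principal
branches and arbitrary real $p,q$. The main step is the case of rank two.

\subsection{Matrices of rank two}

We need the positivity of a hypergeometric weight with non-integer parameters.
This belongs to the classical theory of Hahn polynomials
\cite[Section 9.5]{KLS}, and closely related statements underlie Grigoriev's
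lower bound for the knapsack problem \cite{Grigoriev}. We include a proof for
the range of parameters that we use.

\begin{lemma}\label{LHahn}
Let $0\leq d\leq k$ be integers, and suppose that $p,q>d-1$ and $p+q>k+d-1$.
Then the form
\[
\langle U,V\rangle_{k,p,q}:=\sum_{j=0}^k\binom p{k-j}\binom qj\,
U(j)\overline{V(j)}
\]
is positive definite on the polynomials of degree at most $d$.
\end{lemma}

\begin{proof}
We have $\langle1,1\rangle_{k,p,q}=\binom{p+q}k>0$, which settles $d=0$. Let
$d\geq1$, put $\Delta U(j):=U(j+1)-U(j)$, and define
\[
\mathcal LU(j):=j(p-k+j)\,\Delta U(j-1)-(k-j)(q-j)\,\Delta U(j).
\]
Summation by parts gives
\begin{equation}\label{Eparts}
\langle\mathcal LU,V\rangle_{k,p,q}
=pq\,\langle\Delta U,\Delta V\rangle_{k-1,p-1,q-1},
\end{equation}
so $\mathcal L$ is symmetric for our form. It is triangular in the basis
$1,j,\dots,j^d$, with diagonal entries $\lambda_i=i(p+q+1-i)$. These are
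strictly increasing for $0\leq i\leq d$, since $p+q>2d-1$. Hence $\mathcal L$
has mutually orthogonal eigenpolynomials $U_0=1,U_1,\dots,U_d$, where
$\deg U_i=i$. For $i\geq1$, Equation \eqref{Eparts} and induction on $d$ give
\[
\lambda_i\langle U_i,U_i\rangle_{k,p,q}
=pq\,\langle\Delta U_i,\Delta U_i\rangle_{k-1,p-1,q-1}>0 .\qedhere
\]
\end{proof}

In the next proof, $n$ points of the plane collapse to a local algebra of
dimension at most $n$. The argument about its Hilbert function is of a standard
kind (see \cite{Iarrobino}), and we give it in full.

\begin{proposition}\label{Pranktwo}
Let $n\geq3$, $p+q>n-2$, and $p,q>\kappa-1$. Then
$(f_{p,q}(1+z_s\overline{z_t}))_{s,t=1}^n\geq0$ for all $z_1,\dots,z_n$ in some
neighborhood of $0$ in $\C$.
\end{proposition}

\begin{proof}
By conjugation we may assume $p\geq q$. Write $z=x+\ii y$. Given points $z_s$
and $c\in\C^n$, consider the functional $\mu(F):=\sum_sc_sF(z_s)$ on
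polynomials in $x,y$, with moments $\mu_{ij}:=\mu(z^i\overline z^{\,j})$. Then
\[
\sum_{s,t}c_s\overline{c_t}\,f_{p,q}(1+z_s\overline{z_t})
=\sum_{i,j\geq0}\binom pi\binom qj|\mu_{ij}|^2=:E(\mu).
\]
Suppose that the proposition fails. Then there are such functionals $\mu^\nu$
with $E(\mu^\nu)<0$, whose points tend to $0$.
\smallskip

\noindent\textbf{Step 1: passage to the limit.}
Let $\pi_\nu$ be the monic polynomial of degree $n$ whose roots are the points
of $\mu^\nu$, and let $\sigma_\nu\to0$ be the sum of the moduli of its other
coefficients. The functional $\mu^\nu$ annihilates all multiples of
$\pi_\nu(z)$ and of $\overline{\pi_\nu(z)}$. We may therefore normalize so that
$\max_{i,j<n}|\mu^\nu_{ij}|=1$, and then
$|\mu^\nu_{ij}|\leq\sigma_\nu^{\lfloor i/n\rfloor+\lfloor j/n\rfloor}$ as soon
as $\sigma_\nu\leq1$. Along a subsequence, the moments converge to those of a
functional $\mu\neq0$ with $\mu_{ij}=0$ whenever $\max(i,j)\geq n$. The
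coefficients $\binom pi\binom qj$ are bounded, so $E(\mu)\leq0$ by dominated
convergence.

Consider the ideal
$I:=\{F\in\R[x,y]:\mu(FG)=0\text{ for all }G\in\R[x,y]\}$. The real-linear map
$F\mapsto\mu^\nu(F\,\cdot)$ has rank at most $n$, since it depends only on $n$
real values of $F$. A bound on the rank passes to the limit, so the algebra
$R:=\R[x,y]/I$ has dimension at most $n$. Let $\fm$ be the ideal of $R$
generated by $x$ and $y$. It is nilpotent; let $N$ be the largest integer with
$\fm^N\neq0$. The functional $\mu$ vanishes on $I$, so
\[
E(\mu)=\sum_{k=0}^NE_k,\qquad
E_k:=\sum_{j=0}^k\binom p{k-j}\binom qj|\mu_{k-j,j}|^2 .
\]
We will show that $E_k>0$ unless all moments of degree $k$ vanish. Since
$\mu\neq0$, this contradicts $E(\mu)\leq0$.
\smallskip

\noindent\textbf{Step 2: the Hilbert function.}
If $k\leq\kappa$, all coefficients in $E_k$ are positive. So let
$\kappa<k\leq N$, and note that $n\leq2\kappa+2\leq2k$. The spaces
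$R_j:=\fm^j/\fm^{j+1}$, $0\leq j\leq N$, are nonzero, and their dimensions add
up to at most $n\leq2N$. Hence there is a least $s\in[N]$ with $\dim R_s=1$,
and
\begin{equation}\label{Elength}
n\geq1+2(s-1)+(N-s+1)=N+s .
\end{equation}

Suppose first that $s=N$. Then $k=N=\kappa+1$ and $n=2\kappa+2$. The real space
$\fm^k$ has dimension one, so on real forms of degree $k$ the functional $\mu$
is a complex multiple of a real functional. Thus $|\mu_{k0}|=|\mu_{0k}|$. The
coefficients in $E_k$ with $0<j<k$ are positive, so it suffices to check that
$\binom pk+\binom qk>0$. We have $p>\kappa$, because $p\geq q$ and
$p+q>2\kappa$. The inequality is therefore clear if $q\geq\kappa$. If
$q<\kappa$, it holds because $p-i>|q-i|$ for $0\leq i\leq\kappa$.

Suppose next that $s<N$. Choose a nonzero linear functional $\ell$ on
$R_{s+1}$. The map $X\mapsto\ell(X\,\cdot)$, from real linear forms in $x,y$ to
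the one-dimensional dual of $R_s$, is nonzero. A rotation of the plane does not
change the numbers $|\mu_{ij}|$, so we may assume that the kernel of this map
is spanned by $y$. Then $\ell(x\,\cdot)$ is injective on $R_s$. For
$F\in R_{s-1}$ we have $\ell(x\cdot yF)=\ell(y\cdot xF)=0$, so $yF=0$ in $R_s$.
Therefore
\[
y\,\fm^j\subset\fm^{j+2}\qquad(j\geq s-1).
\]
Put $d:=N-k$. By \eqref{Elength}, $k-d-1=2k-N-1\geq n-N-1\geq s-1$. Hence
\[
y^{d+1}\fm^{k-d-1}\subset\fm^{k+d+1}=\fm^{N+1}=0,
\]
and so $\mu(x^{k-a}y^a)=0$ for $d<a\leq k$. The coefficient of $x^{k-a}y^a$ in
$(x+\ii y)^{k-j}(x-\ii y)^j$ is a polynomial in $j$ of degree at most $a$. Thus
$\mu_{k-j,j}=U(j)$ for a polynomial $U$ of degree at most $d$, and
$E_k=\langle U,U\rangle_{k,p,q}$. Finally, \eqref{Elength} gives
$k+d=N\leq n-1$, and hence $d\leq\kappa<k$. So $p,q>d-1$ and $p+q>k+d-1$, and
Lemma \ref{LHahn} shows that $E_k>0$ unless $U=0$.
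\end{proof}

\subsection{Arbitrary rank, and the lower bound}

\begin{proof}[{\bf Proof of Theorem \ref{Tlocal}}]\hfill

\noindent\textbf{Proof of (1).}
We prove the following for all $n\geq1$ and all real $p,q$: if $p+q>n-2$ and
$p,q>\lfloor(n-3)/2\rfloor$, then $f_{p,q}[-]$ preserves positivity on
$\bp_n(D(1,\eta))$ for some $\eta>0$. This is immediate for $n=1,2$, since
$|f_{p,q}(z)|=|z|^{p+q}$. Let $n\geq3$, so that $p,q>0$, and assume the
statement for $n-2$. It applies to the pairs $(p-1,q)$ and $(p,q-1)$.

Let $A\in\bp_n(D(1,\eta))$ be the Gram matrix of vectors
$v_1,\dots,v_n\in\C^n$. Then $\|v_s-v_n\|^2<4\eta$ for all $s$. Let $\Pi$ be
the orthogonal projection onto a two-dimensional subspace containing $v_{n-1}$
and $v_n$, let $A'$ be the Gram matrix of the vectors $\Pi v_s$, and let
$B:=A-A'$. Then $B\geq0$, its last two rows and columns vanish, and its entries
have modulus less than $4\eta$. So $A_t:=A'+tB$ lies in $\bp_n(D(1,5\eta))$ for
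$0\leq t\leq1$. For small $\eta$,
\[
f_{p,q}[A]=f_{p,q}[A']+\int_0^1
\bigl(p\,B\circ f_{p-1,q}[A_t]+q\,\overline B\circ f_{p,q-1}[A_t]\bigr)\,dt .
\]
The integrand is supported on the leading block of order $n-2$. For small
$\eta$ it is positive semidefinite, by induction and the Schur product theorem.

Choose an orthonormal basis of the range of $\Pi$ whose first vector is
$v_n/\|v_n\|$. In this basis $\Pi v_s=\lambda_s(1,z_s)$, where $\lambda_s\to1$
and $z_s\to0$ as $\eta\to0$, uniformly in $A$. The entries of $f_{p,q}[A']$ are
then
$f_{p,q}(\lambda_s)\overline{f_{p,q}(\lambda_t)}\,f_{p,q}(1+z_s\overline{z_t})$.
By Proposition \ref{Pranktwo}, $f_{p,q}[A']\geq0$ for small $\eta$.
\medskip

\noindent\textbf{Proof of (2).}
Here $q$ is not a nonnegative integer, and either $q<\kappa-1$ or
$\alpha<n-2$. Let $\omega:=e^{2\pi\ii/n}$ and $0<\rho<\min(1,\eta)$. The matrix
$A_\rho:=(1+\rho\,\omega^{s-t})_{s,t=1}^n$ belongs to $\bp_n(D(1,\eta))$ and
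has rank two. The circulant $\Psi_{\alpha,\beta}[A_\rho]$ has the eigenvalues
\[
\Lambda_r=n\sum_{\substack{i,j\geq0\\ j-i\equiv r\ (\mathrm{mod}\ n)}}
\binom pi\binom qj\rho^{i+j}.
\]

If $q<\kappa-1$, let $r$ be the least positive integer greater than $q+1$. Then
$r\leq\kappa<n/2$ and $\binom qr<0$. Hence
$\Lambda_r=n\binom qr\rho^r+O(\rho^{r+1})$ is negative for small $\rho$.

Otherwise $q>\kappa-1$ and $2\kappa-2<\alpha<n-2\leq2\kappa$. If $\alpha$ is
not an integer, Theorem \ref{TFH} supplies the required matrix. If it is, then
$\alpha=2\kappa-1$ and $n=2\kappa+2$. Moreover $\beta=\alpha-2q<1$, so
$p=q=\kappa-\frac12$. Taking $r=\kappa+1=n/2$, we find
\[
\Lambda_r=2n\binom{\kappa-\frac12}{\kappa+1}\rho^r+O(\rho^{r+1}),
\]
which is again negative for small $\rho$.
\end{proof}

\begin{remark}
Theorems \ref{Tglobal} and \ref{Tlocal} suggest that $\cH_n(\beta)$ contains
the whole ray $[\gamma_n(\beta),\infty)$. This does not follow formally from
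Corollary \ref{Conset}: for a single matrix, the set of exponents that preserve
its positivity can contain several separated intervals \cite{BD}. By
Proposition \ref{Preduce}, it would suffice to prove, for all
$\alpha>\gamma_n(\beta)$ and $\beta\in\{0,1,2\}$, that $W_k$ is nonnegative on
exponential sums with $n-k$ terms. Proposition \ref{Pperturb} proves this only
near polynomial exponents.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BD}
J.~Baslingker and B.~Dan,
\emph{On Hadamard powers of positive semi-definite matrices},
Proc. Amer. Math. Soc. \textbf{151} (2023), 1395--1401.

\bibitem{BE}
R.~Bhatia and L.~Elsner,
\emph{Positivity preserving Hadamard matrix functions},
Positivity \textbf{11} (2007), 583--588.

\bibitem{BG}
L.~Bouthat and D.~Guillot,
\emph{A finite-order characterization of entrywise positivity preservers},
arXiv:2608.15904 (2026).

\bibitem{FH}
C.~H.~FitzGerald and R.~A.~Horn,
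\emph{On fractional Hadamard powers of positive definite matrices},
J. Math. Anal. Appl. \textbf{61} (1977), 633--642.

\bibitem{Grigoriev}
D.~Grigoriev,
\emph{Complexity of Positivstellensatz proofs for the knapsack},
Comput. Complexity \textbf{10} (2001), 139--154.

\bibitem{GKR}
D.~Guillot, A.~Khare, and B.~Rajaratnam,
\emph{On fractional Hadamard powers of positive block matrices},
arXiv:1404.6839 (2014).

\bibitem{GKRreal}
D.~Guillot, A.~Khare, and B.~Rajaratnam,
\emph{Complete characterization of Hadamard powers preserving Loewner
positivity, monotonicity, and convexity},
J. Math. Anal. Appl. \textbf{425} (2015), 489--507.

\bibitem{Herz}
C.~S.~Herz,
\emph{Fonctions op\'erant sur les fonctions d\'efinies-positives},
Ann. Inst. Fourier (Grenoble) \textbf{13} (1963), 161--180.

\bibitem{Hiai}
F.~Hiai,
\emph{Monotonicity for entrywise functions of matrices},
Linear Algebra Appl. \textbf{431} (2009), 1125--1146.

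\bibitem{Iarrobino}
A.~Iarrobino,
\emph{Punctual Hilbert schemes},
Mem. Amer. Math. Soc. \textbf{10} (1977), no.~188.

\bibitem{KT}
A.~Khare and T.~Tao,
\emph{On the sign patterns of entrywise positivity preservers in fixed
dimension},
Amer. J. Math. \textbf{143} (2021), 1863--1929.

\bibitem{KLS}
R.~Koekoek, P.~A.~Lesky, and R.~F.~Swarttouw,
\emph{Hypergeometric orthogonal polynomials and their $q$-analogues},
Springer, Berlin, 2010.

\end{thebibliography}

\end{document}
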